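\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dem}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hDelta}{\widehat{\Delta}}
\DeclareMathOperator{\dist}{dist}

\title{Simple $(1+\eps)$-Approximate Flow Sparsifiers\\
for Quasi-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flow sparsifier} replaces a network that has $k$ terminals by a
small network that can route nearly the same demands between them.
Andoni, Gupta and Krauthgamer proved that every quasi-bipartite network
has a flow sparsifier of quality $1+\eps$ with $\tilde O(k^7/\eps^3)$
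vertices. We give a short proof of their theorem, using nothing beyond
linear programming duality and the Chernoff bound.

The idea is to fix the distances between the terminals instead of the
demands. The dual flow program then becomes a sum of monotone sublinear
functions, one for each non-terminal, and such a sum is easy to sample.
This also improves the size to $O(k^4\eps^{-2}\log(k/\eps))$. A separate
refinement gives $\tilde O(k^2/\eps^2)$, and the exponent of $k$ in this
bound is optimal for sparsifiers that reweight non-terminals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When all the traffic in a large network $G$ runs between a small set $T$
of $k$ \emph{terminals}, one would like to discard most of the other
vertices. A \emph{flow sparsifier} \cite{HKNR98,Moi09,LM10} does so while
retaining, up to a factor $q\ge1$ called its \emph{quality}, the set of
multicommodity demands that can be routed between the terminals. A
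\emph{cut sparsifier} has the weaker task of retaining the minimum cut
value of each bipartition of $T$.

How few vertices suffice when $q$ is close to $1$? In general networks no
function of $k$ bounds the size of exact flow sparsifiers \cite{KM23}, or
of contraction-based ones of quality $1+\eps$ for a small fixed $\eps$
\cite{CT24a}. Much more can be done in \emph{quasi-bipartite} networks,
those in which no edge joins two non-terminals. Here exact sparsifiers of
size $3^{k^3}$ exist \cite{DKV24}, though $2^{\Omega(k)}$ vertices are
sometimes necessary \cite{KR13}. The main theorem of Andoni, Gupta and
Krauthgamer \cite[Theorem~6.2]{AGK14} is that quality $1+\eps$ can be had
with only $\tilde O(k^7/\eps^3)$ vertices, by sampling and reweighting
non-terminals. For cuts, this size was later reduced to nearly linear in
$k$ \cite{ADK16,JLLS23}.\footnote{The introduction of \cite{DKV24} quotes
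these bounds for flows. Like \cite{CT24b}, we read them as results about
cuts. By Proposition~\ref{prop:lower}, reweighting non-terminals cannot
achieve them for flows.} For flows, we know of no proof of a polynomial
bound other than the original one.

\subsection{Results}

\begin{itemize}
\item Our main contribution is a short proof of the theorem of
\cite{AGK14}, with the smaller size $O(k^4\eps^{-2}\log(k/\eps))$. As in
the original, the capacities are arbitrary and the sparsifier is found by
an efficient randomized algorithm. (See Theorem~\ref{thm:main}.)
\item A refinement, which the main proof does not need, lowers the size
to $O(k^2\eps^{-2}\log k\log(k/\eps))$. Reweighting non-terminals cannot
go below $\Omega(k^2)$. (See Theorem~\ref{thm:sharp} and
Proposition~\ref{prop:lower}.)
\end{itemize}

\subsection{Techniques}

The analysis in \cite{AGK14} treats one \emph{demand vector} at a time. A
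splicing lemma first reduces the problem to flows on two-hop paths. One
concentration argument, applied to a primal solution, shows that feasible
demands remain nearly feasible. A second, applied to a dual solution,
handles infeasible demands, and it needs an exchange argument to bound
the share of each vertex in the dual optimum. Each direction then has its
own discretization of the demands. We treat one \emph{vector of terminal
distances} at a time, which leaves two steps.

\begin{enumerate}
\item \emph{Decomposition:} Once the distances $y$ are prescribed, the
star of each non-terminal $v$ chooses its edge lengths on its own, at
some least cost $\phi_v(y)$. The sum $\sum_v\phi_v$ determines which
demands can be routed, so it is the only thing to preserve.
\item \emph{Sampling:} Each $\phi_v$ is monotone and sublinear, and hence
is controlled by its values on the coordinate axes. The resulting
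inequality bounds both the size of a sample and the error of rounding $y$
to a grid. One two-sided Chernoff bound on one grid completes the proof.
\end{enumerate}

Both steps build on known ideas. Comparing networks through the cost of
extending a terminal metric goes back to \cite{LM10,CLLM10,MM10}, and the
constraints that define $\phi_v$ appear in the contraction arguments of
\cite[Section~4.1]{AGK14} and \cite{CT24a}. Our sampling probabilities
are essentially those of \cite{AGK14}, with an average over terminal
pairs in place of a maximum; see \cite{KK24} for a related choice in
submodular hypergraphs. Importance sampling followed by a net is the
method of Schechtman \cite{Sch87}, also known as sensitivity sampling
\cite{LS10}. The second step could be replaced by the far more general
theorem of Jambulapati, Lee, Liu and Sidford \cite{JLLS23} on sums of
seminorms, applied to $x\mapsto\phi_v(|x|)$. That route also gives size
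$\tilde O(k^2/\eps^2)$, but it rests on deep concentration estimates for
log-concave measures, and we do not use it.

\section{Preliminaries}
\label{sec:prelims}

A \emph{$k$-terminal network} is a connected undirected graph $G=(V,E)$
with capacities $c_e\ge0$ and a set $T\subseteq V$ of $k\ge2$ terminals.
We write $\R_+=[0,\infty)$, and $\e_i$ for the $i$th standard basis
vector. Metrics may assign distance zero to distinct points.

\paragraph{Flow sparsifiers.}
For a nonzero demand vector $\dem\in\R_+^{\binom T2}$, let
$\lambda_G(\dem)$ be the largest $\lambda$ such that $\lambda d_{st}$
units of flow can be sent between all pairs $\{s,t\}$ simultaneously
within the capacities. A network $H$ with the same terminals is a
\emph{flow sparsifier of quality $q$} if
$\lambda_G(\dem)\le\lambda_H(\dem)\le q\,\lambda_G(\dem)$ for all such
$\dem$.

\paragraph{Duality for concurrent flow.}
Let $\dist_\ell$ denote shortest-path distance under edge lengths $\ell$.
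The textbook dual of the concurrent flow program (see, e.g., \cite{SM90})
reads
\begin{equation}\label{eq:dual}
\lambda_G(\dem)=\min\Big\{\sum_{e\in E}c_e\ell_e:\ \ell\in\R_+^E,\
\sum_{\{s,t\}}d_{st}\dist_\ell(s,t)\ge1\Big\}.
\end{equation}

\paragraph{The Chernoff bound.}
If $X$ is a sum of independent random variables with values in $[0,b]$,
and $X$ has mean $\mu$, then for $0<\delta<1$ (see, e.g., \cite{DP09}),
\begin{equation}\label{eq:chernoff}
\Pr\big[\,|X-\mu|>\delta\mu\,\big]\le 2e^{-\delta^2\mu/(3b)}.
\end{equation}

\paragraph{Monotone sublinear functions.}
We call $f:\R_+^m\to\R_+$ \emph{monotone sublinear} if, for all
$y,y'\in\R_+^m$ and $\alpha\ge0$,
\begin{equation}\label{eq:sublinear}
f(y)\le f(y+y')\le f(y)+f(y')\qquad\text{and}\qquad
f(\alpha y)=\alpha f(y).
\end{equation}

\section{Quasi-Bipartite Graphs via Star Costs}
\label{sec:main}

\begin{theorem}\label{thm:main}
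For $0<\eps\le1$, every quasi-bipartite $k$-terminal network $G$ has a
flow sparsifier of quality $1+\eps$ with $O(k^4\eps^{-2}\log(k/\eps))$
vertices.
\end{theorem}

Subdivide every edge between two terminals, giving both halves the old
capacity. Then add edges of capacity zero so that $G$ is the complete
bipartite graph between $T$ and the set $U$ of non-terminals. Neither
operation changes $\lambda_G$. For weights $w\in\R_+^U$, let $G_w$ be the
same graph with capacities $w_vc_{vt}$. Vertices of weight zero carry no
flow and may be deleted at the end, so we seek a vector $w$ of small
support.

Define the \emph{star cost} of $v\in U$ at $y\in\R_+^{\binom T2}$ by
\begin{equation}\label{eq:star}
\phi_v(y):=\min\Big\{\sum_{t\in T}c_{vt}x_t:\ x\in\R_+^T,\ \
x_s+x_t\ge y_{st}\ \text{ for all }\{s,t\}\in\tbinom T2\Big\}.
\end{equation}
This function is monotone sublinear, because increasing $y$ only tightens
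the constraints, and feasible solutions can be added and scaled. The
theorem follows from the next two lemmas.

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
For every $w\in\R_+^U$ and every nonzero demand vector $\dem$,
\[
\lambda_{G_w}(\dem)=\min\Big\{\sum_{v\in U}w_v\phi_v(y):\
y\text{ is a metric on }T,\ \langle\dem,y\rangle\ge1\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be optimal in \eqref{eq:dual} for $G_w$, and let $y$ be the
restriction of $\dist_\ell$ to $T$. Then $y$ is a metric with
$\langle\dem,y\rangle\ge1$. Since $\ell_{vs}+\ell_{vt}\ge y_{st}$ for all
$v,s,t$, the cost of $\ell$ is at least $\sum_vw_v\phi_v(y)$.

Conversely, given such a metric $y$, assign to the edges at each $v$ the
lengths that attain $\phi_v(y)$. A path between terminals $s$ and $t$ is
a sequence of two-edge paths between terminals, so by the triangle
inequality for $y$ its length is at least $y_{st}$. These lengths are
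therefore feasible in \eqref{eq:dual}, and they cost
$\sum_vw_v\phi_v(y)$.
\end{proof}

\begin{lemma}[Sampling Lemma]\label{lem:sample}
Let $\phi=\sum_{v\in U}\phi_v$ be a finite sum of monotone sublinear
functions on $\R_+^m$, and let $0<\delta<\frac12$. There is
$w\in\R_+^U$ with $O(m^2\delta^{-2}\log(m/\delta))$ nonzero entries such
that $\hphi:=\sum_vw_v\phi_v$ satisfies
\[
|\hphi(y)-\phi(y)|\le2\delta\,\phi(y)\qquad\text{for all }y\in\R_+^m.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:sample} to the star costs, with $m=\binom k2$ and
$\delta=\eps/6$, and put $w':=w/(1-2\delta)$. Since
$\frac{1+2\delta}{1-2\delta}\le1+\eps$, we have
$\phi\le\sum_vw'_v\phi_v\le(1+\eps)\phi$ everywhere. The feasible set in
Lemma~\ref{lem:decomp} does not depend on the weights, and hence
$\lambda_G\le\lambda_{G_{w'}}\le(1+\eps)\lambda_G$.
\end{proof}

\subsection{Proving the Sampling Lemma}
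\label{sec:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
If $\phi(\e_i)=0$, then by \eqref{eq:sublinear} no $\phi_v$ depends on
coordinate $i$, and we drop that coordinate. (If none remains, take
$w=0$.) Rescale the other coordinates so that $\phi(\e_i)=1$ for all $i$.
Then $p_v:=\frac1m\sum_i\phi_v(\e_i)$ is a probability distribution on
$U$. By \eqref{eq:sublinear} we have $\phi(y)\ge y_i\phi(\e_i)$ and
$\phi_v(y)\le\sum_iy_i\phi_v(\e_i)$, so
\begin{equation}\label{eq:key}
\|y\|_\infty\le\phi(y)\qquad\text{and}\qquad
\phi_v(y)\le m\,p_v\|y\|_\infty .
\end{equation}

Put $L:=\lceil m/\delta\rceil$ and $Z:=\{0,1,\dots,L\}^m$. Draw
\[
N:=\big\lceil3m\delta^{-2}\ln(20|Z|)\big\rceil
=O\big(m^2\delta^{-2}\log(m/\delta)\big)
\]
independent samples $v_1,\dots,v_N$ from $p$. Starting from $w=0$, add
$1/(Np_v)$ to $w_v$ each time $v$ is drawn. Thus $w$ has at most $N$
nonzero entries, and $\sum_vw_vp_v=1$.

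\smallskip\noindent\emph{Grid points.}
For nonzero $z\in Z$, the quantity $N\hphi(z)$ is the sum of the $N$
independent variables $\phi_{v_j}(z)/p_{v_j}$. By \eqref{eq:key} they lie
in $[0,m\phi(z)]$, and each has mean $\phi(z)$, as $p_v=0$ forces
$\phi_v\equiv0$. By \eqref{eq:chernoff} and a union bound, with
probability at least $1-2|Z|e^{-\delta^2N/(3m)}\ge0.9$,
\begin{equation}\label{eq:grid}
|\hphi(z)-\phi(z)|\le\delta\,\phi(z)\qquad\text{for all }z\in Z.
\end{equation}

\smallskip\noindent\emph{Rounding.}
Assume \eqref{eq:grid} and let $y\ne0$. By homogeneity we may suppose
that $\phi(y)=L$. Round each coordinate down to get
$z:=\lfloor y\rfloor$. By \eqref{eq:sublinear} and \eqref{eq:key}, we
have $z\in Z$ and
\[
0\le\phi_v(y)-\phi_v(z)\le\phi_v(y-z)\le m\,p_v
\qquad\text{for all }v.
\]
Since $\sum_vp_v=\sum_vw_vp_v=1$, both $\phi(y)-\phi(z)$ and
$\hphi(y)-\hphi(z)$ lie in $[0,m]$. Consequently
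\[
|\hphi(y)-\phi(y)|\le|\hphi(z)-\phi(z)|+m
\le\delta\phi(z)+\delta L\le2\delta\,\phi(y).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{The algorithm.}
The construction solves no linear program, because
$\phi_v(\e_{st})=\min\{c_{vs},c_{vt}\}$. To draw from $p$, choose
uniformly a pair $\{s,t\}$ with $\sum_v\min\{c_{vs},c_{vt}\}>0$, and then
choose $v$ with probability proportional to $\min\{c_{vs},c_{vt}\}$. All
the $p_v$ are computed in $O(k^2|U|)$ arithmetic operations, and the $N$
draws yield the required sparsifier with probability at least $0.9$.

\subsection{An Extension to Small Components}

The proof also covers the generalization sketched in
\cite[Section~6.3]{AGK14}, where each component $C$ of $G\setminus T$ has
at most $r$ vertices. Subdivide the edges between terminals as before.
Let $\phi_C(y)$ be the least cost $\sum_ec_e\ell_e$ of nonnegative
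lengths on the edges meeting $C$, subject to every path between terminals
$s,t$ with interior in $C$ having length at least $y_{st}$. This function
is monotone sublinear for the same reason as \eqref{eq:star}. Cutting a
path at the terminals it visits proves Lemma~\ref{lem:decomp} with
components in place of stars. Lemma~\ref{lem:sample} then gives quality
$1+\eps$ with $O(rk^4\eps^{-2}\log(k/\eps))$ vertices.

\section{Smaller Sparsifiers via Chaining}
\label{sec:sharp}

The rest of the paper determines, up to logarithmic factors, the best
dependence on $k$ that a sparsifier of the form $G_w$ can have.

\begin{theorem}\label{thm:sharp}
In Lemma~\ref{lem:sample}, $O(m\delta^{-2}\log(2m)\log(m/\delta))$
nonzero entries suffice. Hence Theorem~\ref{thm:main} holds with
$O(k^2\eps^{-2}\log k\log(k/\eps))$ vertices.
\end{theorem}

We make two changes in Section~\ref{sec:sampling}. The coordinates are
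scaled as in Lozanovskii's factorization theorem \cite{Loz69}, and grid
points are handled one binary digit at a time, a simple case of chaining
(compare \cite{BLM89}).

\begin{proof}
As before, assume $\phi(\e_i)>0$ for all $i$. The set
$B:=\{y\in\R_+^m:\phi(y)\le m\}$ is compact and convex, and it contains a
strictly positive vector. Rescale the coordinates so that $\prod_iy_i$ is
maximized over $B$ at $\one=(1,\dots,1)$. Then $\phi(\one)=m$. For
$y\in B$, the derivative of the product at $\one$ in the direction
$y-\one$ is $\|y\|_1-m$, and it cannot be positive. By homogeneity,
\begin{equation}\label{eq:loz}
\|y\|_1\le\phi(y)\qquad\text{for all }y\in\R_+^m.
\end{equation}
Thus \eqref{eq:key} holds for the distribution $p_v:=\phi_v(\one)/m$.
Keep $L$ and $Z$, put $J:=\lceil\log_2(L+1)\rceil$, and form $w$ from
$N:=\lceil3mJ\delta^{-2}\ln(21m)\rceil$ samples from this distribution.

For $z\in\Z_+^m$, define
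\[
\Delta_v(z):=\phi_v(z)-2\phi_v(\lfloor z/2\rfloor),\qquad
\Delta:=\sum_v\Delta_v,\qquad\hDelta:=\sum_vw_v\Delta_v .
\]
As $z-2\lfloor z/2\rfloor\in\{0,1\}^m$, we have
$0\le\Delta_v(z)\le mp_v$. For $z\ne0$, apply \eqref{eq:chernoff} to the
variables $\Delta_{v_j}(z)/p_{v_j}\in[0,m]$, padded with constants in
$[0,m]$ that add up to $N\|z\|_1/J$. It shows that
\begin{equation}\label{eq:digit}
|\hDelta(z)-\Delta(z)|\le\delta\big(\Delta(z)+\|z\|_1/J\big)
\end{equation}
fails with probability at most
$2e^{-\delta^2N\|z\|_1/(3mJ)}\le2(21m)^{-\|z\|_1}$. At most $m^a$ vectors
$z\in\Z_+^m$ have $\|z\|_1=a$. So with probability at least
$1-2\sum_{a\ge1}21^{-a}=0.9$, inequality \eqref{eq:digit} holds for all
$z\in\Z_+^m$, the case $z=0$ being trivial.

Assume this event. Let $z\in Z$ and $z^{(j)}:=\lfloor z/2^j\rfloor$.
Since $z^{(J)}=0$, telescoping gives
$\phi_v(z)=\sum_{j=0}^{J-1}2^j\Delta_v(z^{(j)})$. By \eqref{eq:digit} and
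\eqref{eq:loz},
\[
|\hphi(z)-\phi(z)|
\le\delta\sum_{j=0}^{J-1}2^j\Big(\Delta(z^{(j)})
+\frac{\|z^{(j)}\|_1}{J}\Big)
\le\delta\big(\phi(z)+\|z\|_1\big)\le2\delta\,\phi(z).
\]
The rounding step of Section~\ref{sec:sampling} now gives
$|\hphi-\phi|\le3\delta\phi$ on all of $\R_+^m$. Replacing $\delta$ by
$2\delta/3$ finishes the proof.
\end{proof}

\subsection{A Lower Bound for Reweighting}

A standard comparison of path lengths with total capacity shows that the
factor $k^2$ is needed.

\begin{prop}\label{prop:lower}
For every $k\ge3$ with $k\equiv1,3\pmod 6$, there is a quasi-bipartite
$k$-terminal network $G$ with the following property. If $G_w$ is a flow
sparsifier of $G$ of quality $q$, then $w$ has at least
$(2-q)\,k(k-1)/6$ nonzero entries.
\end{prop}

\begin{proof}
For these $k$ there is a family of $n=k(k-1)/6$ triples in $T$ that
covers every pair exactly once \cite{Kir47}. For each triple create a
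non-terminal, joined to its three members by edges of capacity $1$.
Suppose $w$ has $n'$ nonzero entries and sum $W$. The total capacities of
$G$ and $G_w$ are $3n$ and $3W$.

The network $G$ routes demand $\frac12$ between all pairs, so $G_w$ does
too. In $G_w$, every flow path has at least two edges, and at least four
if its endpoints lie in a triple of weight zero. Hence
$3W\ge3n'+6(n-n')$.

In the other direction, $G_w$ routes demand $w_v/2$ between each pair in
the triple of each $v$, a total of $3W/2$. So $G$ routes a $1/q$ fraction
of this demand, on paths of at least two edges, and $3n\ge3W/q$.
Together, $2n-n'\le W\le qn$.
\end{proof}

\end{document}
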